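\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qn}[thm]{Question}
\newtheorem{claim}{Claim}
\newcommand{\un}{\mathrm{un}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\eps}{\varepsilon}

\title{Unavoidable hypergraphs of higher uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chung and Erd\H{o}s asked for the largest size $\un_r(n,e)$ of an $r$-graph contained in every $r$-graph with $n$ vertices and $e$ edges. Buci\'c, Dragani\'c, Sudakov and Tran found its order of magnitude for $r=4$, except very near the complete hypergraph. We find it for every $r$ and all $n^{r-1}\le e\le\binom nr$. This proves their conjecture on the dense regime and completes the $4$-uniform case.

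We also treat an unbounded number of sparser regimes. For large $r$ we determine the order of magnitude for all $e\ge n^{r-2}$, and for almost all exponents in each of the top $o(r^{2/3})$ regimes, and we show that the resulting formula breaks down at the scale $r^{2/3}$. For odd $r$ we settle roughly the first $\sqrt r$ non-trivial regimes.
\end{abstract}

\section{Introduction}

An $r$-graph is \emph{$(n,e)$-unavoidable} if it is a subgraph of every $r$-graph with $n$ vertices and at least $e$ edges. In 1983 Chung and Erd\H{o}s \cite{CE83} asked for the maximum number $\un_r(n,e)$ of edges in such an $r$-graph. Equivalently, they asked how small the Tur\'an number of an $r$-graph with a given number of edges can be. They found the order of magnitude for most values of $e$ when $r=2$ \cite{CE83} and $r=3$ \cite{CE87}. The graph case was finished by Buci\'c, Dragani\'c and Sudakov \cite{BDS}.

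The closest work to ours is that of Buci\'c, Dragani\'c, Sudakov and Tran \cite{BDST}. They repaired a gap in the $3$-uniform argument and determined $\un_4(n,e)$ up to a constant factor for $e\ll\binom n4$. For general $r$ they conjectured a formula in the range $n^{r-1}\ll e\ll n^{r-\eps}$, and they asked what happens when $e=(1-o(1))\binom nr$. Our first theorem settles both problems. In part of the range it also gives the leading constant.

\begin{thm}\label{thm:dense}
Let $r\ge2$ and $\tau=r-1+\frac1{r^2-r+1}$.
\begin{enumerate}
\item[\rm(i)] For $n^{r-1}\le e\le n^\tau$ we have $\un_r(n,e)\approx e^{\frac r{r-1}}/n^{r-1+\frac1{r-1}}$.
\item[\rm(ii)] For $n^\tau\le e\le\binom nr-n\log n$ we have $\un_r(n,e)\approx\dfrac{e^{1/r}\log n}{\log\left(\binom nr/e\right)}$.
\item[\rm(iii)] For $\binom nr-n\log n\le e\le\binom nr$ we have $\un_r(n,e)\approx n^r$.
\end{enumerate}
Moreover, if $e=n^{r-o(1)}$ and $e=o(n^r)$, then $\un_r(n,e)=(1+o(1))\dfrac{(r!\,e)^{1/r}\log n}{\log(n^r/e)}$.
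\end{thm}

Together with \cite{BDST}, this determines the order of magnitude of $\un_4(n,e)$ for every $e$.

Following \cite{BDST}, we call each range $n^i\le e\le n^{i+1}$ a \emph{regime}. The problem is trivial for $e\ll n^{\lfloor r/2\rfloor}$, which leaves $\lceil r/2\rceil$ regimes. Our main result concerns a linear number of them.

\begin{thm}\label{thm:many}
Let $1\le s\le r/10^4$ be an integer, and let $e=n^{r-\beta}$ with $1\le\beta\le s+1$.
\begin{enumerate}
\item[\rm(i)] If $\beta\le s+1-2(s+1)^3/r^2$, then $\un_r(n,e)\gtrsim(e/n^s)^{1/(r-s)}$.
\item[\rm(ii)] If $\beta\ge s-s^2(s-1)/(2r^2)$, then $\un_r(n,e)\lesssim(e/n^s)^{1/(r-s)}$.
\end{enumerate}
\end{thm}

The two bounds match on all but a proportion $O(s^3/r^2)$ of the interval $s\le\beta\le s+1$. So almost all of each of the top $o(r^{2/3})$ regimes is resolved. The scale $r^{2/3}$ is a real feature of the problem. For an integer $1\le m\le r/10^4-1$, taking $s=m$ gives
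\[
\un_r(n,n^{r-m})\approx n^{\frac{r-2m}{r-m}}\qquad\text{if }2(m+1)^3\le r^2.
\]
If instead $m^3\ge2r^2$, then part (ii) with $s=m+1$ shows that the left side is smaller than the right side by a power of $n$. For all $1\le\beta\le r/(2\cdot10^4)$, the theorem places $\un_r(n,e)$ between two expressions $(e/n^s)^{1/(r-s)}$, both with $s=\beta+\Theta(\beta^3/r^2)+O(1)$, where these implied constants are absolute.

In the second densest regime we can close the remaining gap. It was suggested in \cite{BDST} that such a regime has two competing bounds. For large $r$ it has three.

\begin{thm}\label{thm:second}
For $r\ge2000$ and $n^{r-2}\le e\le n^{r-1}$ we have
\[
\un_r(n,e)\approx\max\left\{\Big(\frac e{n^2}\Big)^{\frac1{r-2}},\ \min\Big\{\Big(\frac en\Big)^{\frac1{r-1}},\ \Big(\frac e{n^{r-2}}\Big)^{\frac12}\Big(\frac e{n^3}\Big)^{\frac1{r-3}}\Big\}\right\}.
\]
\end{thm}

Our upper bound also applies at the sparse end.

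\begin{thm}\label{thm:odd}
For $r=2t+1\ge7$ and $n^t\le e\le n^{t+\sqrt r-5/2}$ we have $\un_r(n,e)\approx(e/n^t)^{1/(t+1)}$.
\end{thm}

These results do not answer the question of Chung and Erd\H{o}s for all $r$ and $e$. Section~\ref{sec:conc} describes what is left.

\subsection{Sunflowers and generalised stars}

Consider the rooted tree of depth $r$ in which each node at depth $j$ has $d_j$ children. Let $T(d_0,\dots,d_{r-1})$ be the $r$-graph whose vertices are the non-root nodes and whose edges are the paths from depth $1$ to depth $r$. It consists of $d_0$ disjoint copies of a \emph{generalised star} in the sense of \cite{BDST}. If only $d_t$ exceeds $1$, it is a sunflower with a kernel of size $t$.

The order of magnitude of the Tur\'an number of a fixed sunflower was found by Frankl and F\"uredi \cite{FF}. Brada\v{c}, Buci\'c and Sudakov \cite{BBS} extended this to sunflowers with any number of petals, and their theorem contains the lower bound in Theorem~\ref{thm:odd}. In the dense regimes sunflowers are too small, and we need trees which branch at several depths. In \cite{BDST} such trees were found by a case analysis specific to $r=4$. We reduce the task, in any uniformity and with only a constant factor loss, to a question about supermodular functions on an $r$-element set.

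\subsection{General proof strategy}

For a typical edge of a host $r$-graph, the logarithms of the codegrees of its subsets are supermodular up to an additive constant. A suitable ordering of the $r$ coordinates then lets us embed a tree at random with few collisions. The main work is to find this ordering. We do so by studying the closure operators which a supermodular function defines at several thresholds at once.

For the upper bounds we first show that a constant proportion of any unavoidable $r$-graph has a tree structure. We then constrain the entropies of its levels by embedding it into hosts built from Reed--Solomon codes.

\medskip
\textbf{Organisation.} Section~\ref{sec:prelim} collects preliminary results, and Section~\ref{sec:stars} contains the embedding theorem. Theorems~\ref{thm:many}, \ref{thm:second} and \ref{thm:odd} are proved in Section~\ref{sec:sparse}, and Theorem~\ref{thm:dense} in Section~\ref{sec:dense}.

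\medskip
\textbf{Notation.} Throughout, $r$ is fixed and $n$ is large in terms of $r$. The constants implied by $\lesssim$, $\gtrsim$ and $\approx$ depend only on $r$; in particular $\beta$ may depend on $n$. We write $|H|$ for the number of edges of $H$, we ignore isolated vertices, and we put $z_+=\max\{z,0\}$.

\section{Preliminaries}\label{sec:prelim}

A \emph{deficiency function} on a finite set $E$ is a map $D\colon2^E\to\mathbb R$ with $D(\emptyset)=0$ whose \emph{increments}
\[
D(v|S)=D(S\cup\{v\})-D(S)\qquad(v\notin S)
\]
are non-negative and non-decreasing in $S$. We drop the braces around single elements. Adding the elements of a set $U$ one at a time gives
\[
D(S\cup U)\ge D(S)+\sum_{u\in U\setminus S}D(u|S),
\]
which we use without comment.

For $t>0$, a set $S$ is \emph{$t$-closed} if $D(v|S)\le t$ for all $v\notin S$. An intersection of $t$-closed sets is $t$-closed, and a $t$-closed set is $t'$-closed for all $t'\ge t$. The smallest $t$-closed superset $\cl_t(S)$ of $S$ is obtained by repeatedly adding an element whose increment exceeds $t$. Hence
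\[
D(\cl_t(S))\ge D(S)+t\,|\cl_t(S)\setminus S|,
\]
with strict inequality unless $S$ is $t$-closed.

We will need closed sets of a prescribed size. These come from the following result.

\begin{thm}[Frankl and Katona \cite{FK}]\label{thm:FK}
Among any $m+1$ not necessarily distinct subsets of an $m$-element set there are, for some $j\ge1$, $j$ sets whose intersection has exactly $j-1$ elements.
\end{thm}

The next lemma is the argument of \cite{FF} and \cite{BBS} for sunflowers, rewritten for deficiency functions.

\begin{lem}\label{lem:FF}
Let $A\subseteq F\subseteq E$, $|A|\le k\le|F|$, $t>0$ and $\mu=\min\{k-|A|+1,|F|-k\}$. Then one of the following holds.
\begin{enumerate}
\item[\rm(a)] There is a $k$-set $S$ with $A\subseteq S\subseteq F$ and $D(v|S)\le t$ for all $v\in F\setminus S$.
\item[\rm(b)] $D(F)-D(A)>\mu t$, and there is a set $S$ with $A\subseteq S\subseteq F\subseteq\cl_t(S)$ and $|F\setminus S|\ge\mu$.
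\end{enumerate}
\end{lem}

\begin{proof}
We may assume $k<|F|$, so that $\mu\ge1$. Passing to the function $S\mapsto D(A\cup S)-D(A)$ on $F\setminus A$, we may also assume $A=\emptyset$ and $F=E$. Let $S$ be a minimal set with $\cl_t(S)=E$, and let $B=E\setminus S$. If $|B|\ge\mu$ then (b) holds. Otherwise $|B|\le k$ and $|S|\ge k+1$.

For $i\in S$ let $A_i=\cl_t(S\setminus\{i\})$. By minimality, $i\notin A_i$. Choose $I\subseteq S$ of size $|S|-k-1$, and let $B'$ be the set of elements of $B$ which lie in $A_i$ for every $i\in I$. There are $k+1\ge|B'|+1$ sets $A_i\cap B'$ with $i\in S\setminus I$. By Theorem~\ref{thm:FK}, those indexed by some non-empty $J\subseteq S\setminus I$ have exactly $|J|-1$ common elements. Then $\bigcap_{i\in I\cup J}A_i$ is $t$-closed and has size $|S|-|I|-|J|+(|J|-1)=k$.
\end{proof}

If $F$ is $t$-closed, then so is the set $S$ in (a). We also use two results on unavoidability.

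\begin{lem}[Chung and Erd\H{o}s \cite{CE87}]\label{lem:count}
An $(n,e)$-unavoidable $r$-graph with $v$ vertices has at most $v\log n/\log\left(\binom nr/e\right)$ edges.
\end{lem}

\begin{thm}[Buci\'c, Dragani\'c and Sudakov \cite{BDS}]\label{thm:BDS}
Fix $\eps>0$. If $n\log n<m<n^{3/2-\eps}$, then $\un_2\left(n,\binom n2-m\right)=\Theta(n^3\log n/m)$.
\end{thm}

\section{Tur\'an numbers of generalised stars}\label{sec:stars}

A \emph{profile} is a sequence $0=x_0\le x_1\le\dots\le x_r\le1$. An index $j<r$ is \emph{branching} if $x_j<x_{j+1}$. For $\beta>0$, a profile is \emph{$\beta$-admissible} if for every deficiency function $D$ on $[r]$ with $D([r])\le\beta$ there is an ordering $v_1,\dots,v_r$ of $[r]$ such that
\begin{equation}\label{eq:adm}
D(v_i|\{v_1,\dots,v_j\})\le1-x_i+x_j\qquad\text{whenever $j$ is branching and $i>j$.}
\end{equation}

\begin{thm}\label{thm:embed}
There is $\eps=\eps(r)>0$ with the following property. Let $x$ be a $\beta$-admissible profile and $d_j=\lceil\eps n^{x_{j+1}-x_j}\rceil$. Then $T(d_0,\dots,d_{r-1})$ is $(n,n^{r-\beta})$-unavoidable. In particular, $\un_r(n,n^{r-\beta})\gtrsim n^{x_r}$.
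\end{thm}

The first step of the proof is in the spirit of Alon, Newman, Shen, Tardos and Vereshchagin \cite{ANSTV}, who translate entropy inequalities into statements about sections of finite sets. The cleaning step is familiar from the delta-system method \cite{Fu}, and the random homomorphism is the usual Markov chain indexed by a tree.

\begin{proof}
An $n$-vertex $r$-graph with at least $n^{r-\beta}$ edges has an $r$-partite subgraph $F\subseteq V_1\times\dots\times V_r$ with $|F|\ge r^{-r}n^{r-\beta}$. For $f\in F$ and $S\subseteq[r]$, let $\deg(f_S)$ be the number of edges of $F$ which agree with $f$ on $S$. Put $p_f(v|S)=\deg(f_{S\cup\{v\}})/\deg(f_S)$.

For a uniformly random $f\in F$ and distinct $u,v\notin S$ we have
\[
\mathbb E\,\frac1{p_f(v|\emptyset)}\le n\qquad\text{and}\qquad\mathbb E\,\frac{p_f(v|S)}{p_f(v|S\cup\{u\})}\le1.
\]
The second inequality is seen by conditioning on $f_{S\cup\{u\}}$. Let $C=r^22^{r+1}$ and $\kappa=\log_nC$. By Markov's inequality, at least half of the edges $f$ satisfy $p_f(v|\emptyset)\ge1/(Cn)$ and $p_f(v|S)\le Cp_f(v|S\cup\{u\})$ for all $u,v,S$. For such an edge define
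\[
D_f(S)=|S|+\log_n\frac{\deg(f_S)}{|F|}+\kappa\binom{|S|+1}2.
\]
Its increments are $1+\log_np_f(v|S)+\kappa(|S|+1)$, so it is a deficiency function. Also $D_f([r])\le\beta+2r^2\kappa$. Multiplying $D_f$ by $\beta/(\beta+2r^2\kappa)$ changes each increment by at most $2r^2\kappa$. So admissibility gives an ordering with
\begin{equation}\label{eq:spread}
p_f(v_i|\{v_1,\dots,v_j\})\le C^{2r^2}n^{x_j-x_i}\qquad\text{whenever $j$ is branching and $i>j$.}
\end{equation}
At least $|F|/(2\,r!)$ edges satisfy \eqref{eq:spread} with the same ordering, which we take to be $1,\dots,r$. Keep only these edges.

Let $\eta=1/(4r\cdot r!)$. As long as some prefix $f_{[j]}$ with $0\le j<r$ lies in a positive number of remaining edges which is less than $\eta\deg(f_{[j]})$, delete these edges. At most $r\eta|F|$ edges are deleted, so a non-empty family $F'$ remains. Let $X$ be a uniformly random edge of $F'$, and let $C'=C^{2r^2}/\eta$. For every branching $j$, every $i>j$ and every vertex $z$, we have
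\begin{equation}\label{eq:spread2}
\mathbb P(X_i=z\mid X_1,\dots,X_j)\le C'n^{x_j-x_i}.
\end{equation}

Choose $\eps$ with $3r^2C'\eps<2^{-r}$, and let $m_j=2d_j-1$. Then $m_j\le n^{x_{j+1}-x_j}$ for all $j$. If $m_j>1$, then $j$ is branching and $m_j\le3\eps n^{x_{j+1}-x_j}$. Map the tree of $T(m_0,\dots,m_{r-1})$ into $F'$ from the root downwards. Each node at depth $i$ independently receives an image with the law of $X_i$, given that $X_1,\dots,X_{i-1}$ are the images of its ancestors. Every edge is mapped to an edge, and nodes at different depths have different images.

Fix a node at depth $i$, and consider the other nodes at depth $i$ whose last common ancestor with it has depth $j$. There are none unless $j$ is branching, and there are at most $3\eps n^{x_i-x_j}$ of them. By \eqref{eq:spread2}, the fixed node shares its image with another node with probability at most $3rC'\eps$. Call a leaf \emph{spoilt} if it or one of its ancestors shares its image with another node. We can fix an outcome in which the proportion of spoilt leaves is less than $2^{-r}$.

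Call a node at depth $j$ \emph{sound} if the proportion of spoilt leaves among the leaves at or below it is less than $2^{j-r}$. The root is sound, more than half of the children of a sound node are sound, and a sound leaf is not spoilt. So the sound nodes contain a copy of $T(d_0,\dots,d_{r-1})$ on which the map is injective. It has at least $\eps^rn^{x_r}$ edges.
\end{proof}

\section{Unavoidability, the sparser regimes}\label{sec:sparse}

\subsection{Lower bounds}

The following lemma is the core of the paper. When $r>1000s^2$ its error term $h$ is zero, which will be essential for Theorem~\ref{thm:second}.

\begin{lem}\label{lem:main}
Let $s\ge1$, $r\ge1000s$, $h=\lfloor1000s^2/r\rfloor$ and $\beta>0$. Let
\[
\frac\beta{r-s}\le\delta\le\frac\beta{r-s-1},\qquad\theta=\frac\beta{r-2s-1-3h},\qquad y=\theta-\delta.
\]
If $\beta\le(s+1)(1-y)$, then there is a $\beta$-admissible profile with $x_r=1-\delta$.
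\end{lem}

\begin{proof}
Put $p=2s+1+h$. We have $h\le s$, $p\le4s$, $\beta\le s+1\le2s$ and $\delta<\theta\le3s/r$. The bounds on $\delta$ give $s/r\le y/\theta\le6s/r$, and so
\begin{equation}\label{eq:y}
ry\ge s\theta\qquad\text{and}\qquad3py\le(h+1)\theta.
\end{equation}

Let $D$ be a deficiency function on $E=[r]$ with $D(E)\le\beta$. We look for a chain
\[
K\subset K'\subset N\subset L'\subset L\qquad\text{of sizes}\qquad s,\ \ 2s+1,\ \ 8s,\ \ r-2s-1,\ \ r-s-1,
\]
and we order $E$ so that these sets are initial segments. The profile equals $0$ on the first $s$ positions. The table shows its other values, together with the bounds on $D(v|S)$ which \eqref{eq:adm} requires.
\[
\begin{array}{c|c|ccccc}
v\in&\text{profile}&S=K&S=K'&S=N&S=L'&S=L\\\hline
K'\setminus K&y&1-y\\
N\setminus K'&1/2&1/2&1/2+y\\
L'\setminus N&2/3&1/3&1/3+y&5/6\\
L\setminus L'&1-\theta&\theta&\theta+y&\theta+1/2&\theta+2/3\\
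E\setminus L&1-\delta&\delta&\theta&\delta+1/2&\delta+2/3&1-y
\end{array}
\]
Call a set \emph{firm} if it is $\frac13$-closed. Since increments are monotone, the following two conditions suffice.
\begin{enumerate}
\item[(A)] $D(v|K)\le1-y$ for $v\in K'\setminus K$, and $D(v|K')\le\frac12$ for $v\in N\setminus K'$. Moreover, $N$ is firm, $L'$ is $\frac23$-closed and $L$ is $(1-y)$-closed.
\item[(B)] $D(v|K)\le\delta$ and $D(v|K')\le\theta+y$ for $v\notin L'$, and $D(v|K')\le\theta$ for $v\notin L$.
\end{enumerate}

Suppose first that some firm $8s$-set $N$ has a set $U$ of $4s+1$ elements outside it with $D(u|N)\le\delta$ for all $u\in U$. We apply Lemma~\ref{lem:FF} four times. We choose $K'\subset N$ with $(\mu,t)=(2s+2,\frac12)$, and $K\subset K'$ with $(\mu,t)=(s+1,1-y)$. We choose $L'\supset E\setminus U$ with $(\mu,t)=(2s+1,\frac23)$, and $L\supset L'$ with $(\mu,t)=(s+1,1-y)$. In each case $\beta\le\mu t$, so (A) holds. Condition (B) holds because $E\setminus L'\subseteq U$.

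From now on we may therefore assume that
\begin{equation}\label{eq:light}
\text{for every firm $8s$-set $N$, at most $4s$ elements $v\notin N$ have $D(v|N)\le\delta$.}
\end{equation}
Since $\beta\le2s$, Lemma~\ref{lem:FF} also gives the following.
\begin{equation}\label{eq:crude}
\begin{gathered}
\text{If $A\subseteq F$, the set $F$ is firm and $|A|+6s-1\le k\le|F|-6s$,}\\
\text{then there is a firm $k$-set between $A$ and $F$.}
\end{gathered}
\end{equation}
In particular, every firm set of size at least $14s$ contains a firm $8s$-set. Under \eqref{eq:light}, the margins in \eqref{eq:crude} can be made much smaller.

\begin{claim}\label{cl:interp}
Let $A\subseteq F$, where $F$ is firm and $A$ is firm or empty. Then $D(F)-D(A)\le\delta(|F\setminus A|+26s)$. If $|A|+h\le k\le|F|-h$, then there is a firm $k$-set between $A$ and $F$.
\end{claim}

\begin{proof}
Take any firm $8s$-set $N$. By \eqref{eq:light}, at least $r-12s-|F|$ elements outside $F\cup N$ have increment greater than $\delta$ over $N$. As $\beta\le r\delta$, we get $D(F)\le\delta(|F|+12s)$. If $|A|\ge14s$, then $A$ contains a firm $8s$-set, and \eqref{eq:light} gives $D(A)\ge\delta(|A|-12s)$. So $D(A)\ge\delta(|A|-14s)$ in all cases. This proves the first assertion.

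For the second we may assume $k<|F|$. If $|F|\ge k+12s$, use \eqref{eq:crude} to replace $F$ by a firm set of size $k+6s$ between $A$ and $F$. Similarly, if $|A|\le k-12s$, replace $A$ by a firm set of size $k-6s$. Now $|F\setminus A|\le24s$, so
\[
D(F)-D(A)\le50s\delta\le150s^2/r\le\max\{h,1\}/3.
\]
Lemma~\ref{lem:FF} applies with $t=\frac13$, since $\mu\ge\max\{h,1\}$.
\end{proof}

It is now enough to find firm sets $K\subset K'\subset L'\subset L$ of the right sizes which satisfy (B). Indeed, \eqref{eq:crude} then supplies a firm $N$ between $K'$ and $L'$, and (A) follows. Note that $\delta$-closed, $\theta$-closed and $(\theta+y)$-closed sets are all firm.

By \eqref{eq:light}, every $\delta$-closed set is either \emph{small}, of size less than $14s$, or \emph{large}, of size at least $r-4s$. The intersection of two large $\delta$-closed sets is not small, so it is large. Hence there is a large $\delta$-closed set $M$ which is contained in all the others.

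\begin{claim}\label{cl:kernel}
Either some small $\delta$-closed set contains a firm $s$-set, or there is a firm set $L\supseteq M$ of size $r-s-1$.
\end{claim}

\begin{proof}
Suppose that there is no such $L$. We first find an $s$-set $Z$ with $\cl_\delta(M\cup Z)=E$. This is trivial if $|M|\ge r-s$. Otherwise apply Lemma~\ref{lem:FF} to $M\subseteq E$ with $k=r-s-1$ and $t=\frac13$. Alternative (b) must hold. Claim~\ref{cl:interp} gives $D(E)-D(M)\le30s\delta<(s+1)/3$, so $\mu=r-s-|M|$. Thus the set $S$ in (b) has at most $s$ elements outside $M$, and we take $Z$ to contain them.

Every large $\delta$-closed set containing $Z$ is equal to $E$. We cannot have $\cl_\delta(Z)=E$, as then $D(E)>(r-s)\delta\ge\beta$. So $\cl_\delta(Z)$ is small. Let $A\supseteq Z$ be a maximal small $\delta$-closed set. For any $v\notin A$ we have $\cl_\delta(A\cup\{v\})=E$, and hence
\[
D(A)\le\beta-\delta(r-|A|-1)\le\delta(|A|-s+1).
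\]
If $|A|=s$, then $A$ is the required set. Otherwise $D(A)\le\frac13\min\{s+1,|A|-s\}$, and Lemma~\ref{lem:FF} gives a firm $s$-set inside $A$.
\end{proof}

\emph{Case 1. Some small $\delta$-closed set contains a firm $s$-set $K$.}

Let $A=\cl_\delta(K)$. Then $A$ is small and $D(A)\ge\delta(|A|-s)$. We will find sets $A\subseteq F'\subseteq F$ such that
\begin{equation}\label{eq:goal}
F'\text{ is $(\theta+y)$-closed},\quad F\text{ is $\theta$-closed},\quad p\le|F'|\le r-p,\quad|F|\le r-s-1-h.
\end{equation}
Given these, Claim~\ref{cl:interp} provides firm sets $K'$ between $K$ and $F'$, then $L$ between $F$ and $E$, and then $L'$ between $F'$ and $L$. They satisfy (B).

If some $\theta$-closed set containing $A$ has size between $p$ and $r-p$, take both $F'$ and $F$ to be this set. So assume that every $\theta$-closed set containing $A$ has size less than $p$ or greater than $r-p$. In particular $|A|<p$. As before, the sets of the second kind are closed under intersection, so there is a smallest one, $F$. Let $W=E\setminus F$, so that $|W|\le2s+h$.

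Choose a $p$-set $S\supseteq A$ containing as many elements of $W$ as possible. Then $\cl_\theta(S)\supseteq F$. If $W\subseteq S$, then $\cl_\theta(S)=E$ and $D(E)>\theta(r-p)\ge\beta$, which is impossible. So $S\cap F=A$. We have $D(S)\ge\theta(|A|-s)-py$. In forming $\cl_\theta(S)$, each of the $r-|W|-|A|$ elements of $F\setminus A$ is added with an increment greater than $\theta$. Therefore
\begin{equation}\label{eq:chain}
\beta\ge D(E)>\theta(r-s-|W|)-py.
\end{equation}
By \eqref{eq:y} and the definition of $\theta$, this gives $|W|>s+2h$. So $|F|\le r-s-1-h$.

Pause the process which forms $\cl_\theta(S)$ when the current set has exactly $p$ elements in $F$. Let $X\supseteq A$ be the set of these $p$ elements, and let $F'=\cl_{\theta+y}(X)\subseteq F$. Suppose that $|F'|>r-p$. Then we can resume the process by adding the elements of $F'\setminus X$. There are more than $r-2p$ of them, and in a suitable order each has increment greater than $\theta+y$. Completing the process adds $y(r-2p)$ to the right side of \eqref{eq:chain}. Using \eqref{eq:y}, we get
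\[
D(E)>\theta(r-3s-h)+y(r-3p)\ge\theta(r-2s-1-2h)\ge\beta,
\]
a contradiction. Hence $|F'|\le r-p$, and \eqref{eq:goal} holds.

\medskip
\emph{Case 2. No small $\delta$-closed set contains a firm $s$-set.}

Claim~\ref{cl:kernel} gives a firm $L\supseteq M$ of size $r-s-1$. By Claim~\ref{cl:interp}, every small $\delta$-closed set has size less than $s+h$. Let $S$ consist of $s$ elements outside $M$ and $h$ elements of $M$. Then $\cl_\delta(S)$ is large, so it contains $M$. Run the process which forms $\cl_\delta(S)$ until the current set has exactly $p$ elements in $M$. Let $X$ be the set of these $p$ elements, and let $F'=\cl_\theta(X)\subseteq M$.

We can continue by adding the elements of $F'\setminus X$, each with increment greater than $\theta$. If $|F'|\ge r-2s-h$, this and \eqref{eq:y} give
\[
D(E)>\delta(p-h)+\theta(|F'|-p)\ge\theta(|F'|-h)-py\ge\theta(r-2s-1-3h)=\beta,
\]
a contradiction. So $p\le|F'|\le r-p$. Claim~\ref{cl:interp} now provides firm sets $K'\subseteq F'$, then $K\subset K'$, and then $L'$ between $F'$ and $L$. If $v\notin L'$ then $v\notin F'$, and if $v\notin L$ then $v\notin M$. So (B) holds unless some $v\in L\setminus L'$ has $D(v|K)>\delta$. For such $v$ the table requires only $D(v|K)\le\theta$, and this holds because $K\subseteq F'$. Thus all the bounds in the table are satisfied in this case too.
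\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:many}, \ref{thm:second} and \ref{thm:odd}]
Write $e=n^{r-\beta}$, and note that $(e/n^s)^{1/(r-s)}=n^{1-\beta/(r-s)}$. By Theorem~\ref{thm:embed} it suffices to find admissible profiles.

For Theorem~\ref{thm:many}(i), take $\delta=\beta/(r-s)$ in Lemma~\ref{lem:main}. Here $h\le s/10$, so
\[
y=\frac{\beta(s+1+3h)}{(r-s)(r-2s-1-3h)}\le\frac{2(s+1)^2}{r^2},
\]
and the condition $\beta\le(s+1)(1-y)$ holds.

In Theorem~\ref{thm:second} we have $1\le\beta\le2$, and the claimed value is $n^{1-\delta}$ with
\begin{equation}\label{eq:delta}
\delta=\min\left\{\frac\beta{r-2},\ \max\Big\{\frac\beta{r-1},\ \frac\beta{r-3}-1+\frac\beta2\Big\}\right\}.
\end{equation}
If $\delta=\beta/(r-2)$, apply Lemma~\ref{lem:main} with $s=2$; its condition holds since $y\le\frac13$. Otherwise apply it with $s=1$. Then $h=0$ and $y=\beta/(r-3)-\delta\le1-\beta/2$, as required.

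For Theorem~\ref{thm:odd}, let $\delta=\beta/(t+1)$. Lemma~\ref{lem:FF} gives a $\delta$-closed $t$-set. So the profile with $x_t=0$ and $x_{t+1}=x_r=1-\delta$ is $\beta$-admissible.
\end{proof}

\subsection{Upper bounds}

Throughout this subsection $e=n^{r-\beta}$ with $\beta\ge1$, and $B=(2r)^{r(r+1)}$. A \emph{pattern} is a sequence of reals $1\le a_1\le\dots\le a_c\le n$, where $1\le c\le r$, such that
\[
a_1\cdots a_c\ge Bn^{c-\beta}.
\]
Put $\lambda(1)=0$, and $\lambda(a)=\log_n(Ba)$ for $a>1$. Each pattern gives a host, which generalises the designs and unbalanced partite hosts used in \cite{BDST}.

\begin{lem}\label{lem:host}
For every pattern there is an $r$-partite $r$-graph with at most $n$ vertices, at least $e$ edges and $c$ special parts, which has the following property for $1\le j\le c$. Once the vertices of an edge in $c-j$ special parts are fixed, there are at most $n^{\lambda(a_j)}$ choices for its vertex in any other special part.
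\end{lem}

\begin{proof}
Let $a_0=1$. If $a_j=1$, put $q_j=1$. Otherwise let $q_j$ be a prime between $ra_j/a_{j-1}$ and $2ra_j/a_{j-1}$. Then $Q_j=q_1\cdots q_j$ satisfies $a_j\le Q_j\le(2r)^ra_j$, and $Q_j\le n^{\lambda(a_j)}$.

Each special part is a copy of $\mathbb Z_{q_1}\times\dots\times\mathbb Z_{q_c}$, and each other part has $n$ vertices. To form an edge, choose for every $j$ a polynomial $f_j$ over $\mathbb Z_{q_j}$ of degree at most $c-j$. Take the vertex $(f_1(i),\dots,f_c(i))$ in the $i$-th special part, and any vertices in the other parts. There are $n^{r-c}\prod_jq_j^{c-j+1}=n^{r-c}\prod_jQ_j\ge Be$ edges. Any $c-j$ special vertices determine $f_{j+1},\dots,f_c$, which leaves at most $Q_j$ choices for another special vertex.

Finally, replace each part of size greater than $\lfloor n/r\rfloor$ by a random subset of that size. Each edge survives with probability at least $1/B$, so some outcome has at least $e$ edges.
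\end{proof}

\begin{lem}\label{lem:profile}
Let $H$ be $(n,e)$-unavoidable, and fix at most $3r$ patterns. Then there is a profile $x$ with $|H|\lesssim n^{x_r}$ and the following property. For each of these patterns $(a_1,\dots,a_c)$ there is an index $\ell\ge c$ with
\[
x_\ell\le\lambda(a_c)\qquad\text{and}\qquad x_\ell-x_{\ell-j}\le\lambda(a_j)\quad\text{for }1\le j\le c.
\]
\end{lem}

\begin{proof}
Let $\Gamma$ be the graph of pairs covered by edges of $H$, and let $G$ be the random graph $G(n,n^{-1/r^2})$. The expected number of $r$-cliques in $G$ is at least $n^{-1/2}\binom nr$. So with probability greater than $1/n$ there are at least $n^{r-1}\ge e$ of them. In that case the $r$-graph of these cliques contains $H$, so $G$ contains $\Gamma$. A graph with $v$ vertices and at least $2r^2v$ edges appears in $G$ with probability at most $n^{-v}$. Hence $\Gamma$ has no such subgraph, and we can order its vertices so that each has at most $4r^2$ earlier neighbours.

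Fix an embedding of $H$ into the host of each pattern. List each edge of $H$ in increasing order as $(u_1,\dots,u_r)$. Record the position of $u_i$ among the earlier neighbours of $u_{i+1}$, for each $i<r$. Also record the part containing $u_i$ in each host, for each $i\le r$. The number of possible records is bounded in terms of $r$, so some subgraph $H'$ with $|H'|\gtrsim|H|$ has a single record.

Let $(u_1,\dots,u_r)$ be a uniformly random edge of $H'$, and let $x_i$ be the entropy of $u_i$ in base $n$. Since $u_{i+1}$ determines $u_i$, this is a profile and $n^{x_r}=|H'|$. Moreover, for $k<i$ the entropy of $u_i$ given $u_1,\dots,u_k$ is $x_i-x_k$.

Given a pattern, let $\ell$ be the largest index for which $u_\ell$ lies in a special part. At least $c-j$ of $u_1,\dots,u_{\ell-j}$ lie in special parts, so $x_\ell-x_{\ell-j}\le\lambda(a_j)$ by Lemma~\ref{lem:host}. The case $j=c$ of that lemma also gives $x_\ell\le\lambda(a_c)$.
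\end{proof}

For $i<r$, let $P_i$ be the pattern of length $r$ whose first $r-i$ terms equal $Bn^{1-\min\{1,\beta/(r-i)\}}$ and whose other terms equal $n$. For this pattern $\ell=r$, so
\[
x_r-x_i\le1-\min\{1,\beta/(r-i)\}+2\log_nB.
\]
Suppose that we wish to prove $|H|\lesssim n^{1-\delta}$. We may then assume $x_r>1-\delta+4\log_nB$. If $P_i$ is among our patterns, this gives
\begin{equation}\label{eq:g}
x_i>\lambda(Bn^{g_i}),\qquad\text{where }g_i=\min\Big\{1,\frac\beta{r-i}\Big\}-\delta,\quad\text{provided that }g_i\ge0.
\end{equation}

\begin{lem}\label{lem:upper}
Let $1\le s<r/2$ and $\delta=\beta/(r-s)\le1$. If $g_{2s-1}\le\frac12$ and $\sum_{i=s}^{2s-1}g_i\ge s-\beta$, then $\un_r(n,e)\lesssim n^{1-\delta}$.
\end{lem}

\begin{proof}
We have $0=g_s\le\dots\le g_{2s-1}\le\frac12$, so the hypothesis gives $\beta\ge(s+1)/2$. For this proof only, redefine $g_i=0$ for $i<s$. Let $\Phi(k)=\sum_{i=k+1}^{2k+1}(1-g_i)$. For $1\le k<s$ we have
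\[
\Phi(k)-\Phi(k-1)=1-g_{2k}-g_{2k+1}+g_k\ge0.
\]
Hence $\Phi(k)\le\Phi(s-1)\le\beta$ for all $0\le k<s$.

For such $k$, define a sequence $R_k$ of length $c=k+1$ by $a_j=Bn^{g_{k+j}}$ if $k+j\ge s$, and $a_j=1$ otherwise. If $2k+1\ge s$, the product of its terms is at least $Bn^{c-\Phi(k)}$. If not, then $c\le s/2\le\beta-\frac12$. In both cases $R_k$ is a pattern.

Apply Lemma~\ref{lem:profile} with $P_s,\dots,P_{2s-1}$ and $R_0,\dots,R_{s-1}$, and suppose that \eqref{eq:g} holds for $s\le i\le2s-1$. Let $k$ be the largest index with $x_k=0$. Then $k<s$. Let $\ell\ge k+1$ be the index given by $R_k$, and let $j=\min\{\ell-k,k+1\}$. For either value of $j$ we get $x_{k+j}\le x_\ell\le\lambda(a_j)$. If $k+j\ge s$, this contradicts \eqref{eq:g}. Otherwise $\lambda(a_j)=0$, which contradicts the choice of $k$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:many}]
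Here $\beta\ge s(1-s/r)$ and $g_{2s-1}\le\frac12$. Also
\[
\sum_{i=s}^{2s-1}g_i=\sum_{j=0}^{s-1}\frac{\beta j}{(r-s)(r-s-j)}\ge\frac{\beta s(s-1)}{2(r-s)^2}\ge\frac{s^2(s-1)}{2r^2}\ge s-\beta,
\]
so Lemma~\ref{lem:upper} applies.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:second}]
Let $\delta$ be as in \eqref{eq:delta}. If $\delta=\beta/(r-1)$, use Lemma~\ref{lem:upper} with $s=1$. Otherwise
\[
\frac\beta{r-1}<\delta\le\min\Big\{\frac\beta{r-2},\ \frac\beta{r-3}-1+\frac\beta2\Big\}.
\]
It follows that $\beta>\frac32$, that $g_1<0\le g_2$, and that $2g_3\ge2-\beta$. By convexity, $g_2+g_4\ge2g_3$ and $g_5\ge g_1+g_5\ge2g_3$. Hence
\[
(1),\qquad(Bn^{g_3},Bn^{g_3}),\qquad(Bn^{g_2},Bn^{g_4}),\qquad(1,Bn^{g_5})
\]
are patterns. Apply Lemma~\ref{lem:profile} with these and $P_2,\dots,P_5$, and suppose that \eqref{eq:g} holds for $2\le i\le5$.

The first pattern gives $x_1=0$, while $x_2>0$ by \eqref{eq:g}. The second gives $\ell\ge2$ with $x_\ell<x_3$, so $x_2<x_3$. The third gives $\ell\ge2$ with $x_\ell<x_4$ and $x_\ell-x_{\ell-1}<x_2$. This forces $\ell=3$, so $x_3<x_4$. The fourth gives $\ell\in\{2,3,4\}$ with $x_\ell=x_{\ell-1}$, a contradiction.
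\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:odd}]
Write $e=n^{t+\gamma}$ and apply Lemma~\ref{lem:upper} with $s=t$. We have $\beta=t+1-\gamma$ and
\[
g_{t+j}=\frac\gamma{t+1}-\frac{(\gamma-j)_+}{t+1-j}\le\frac12\qquad(0\le j<t).
\]
Since $\sum_{j\ge0}(\gamma-j)_+\le(\gamma+\frac12)^2/2$, we obtain
\[
\sum_{j=0}^{t-1}g_{t+j}\ge\gamma-\frac{\gamma+(\gamma+\frac12)^2/2}{t+1-\gamma}\ge\gamma-1=s-\beta.
\]
The last inequality is equivalent to $\gamma^2+5\gamma+\frac14\le r+1$, which holds as $\gamma\le\sqrt r-\frac52$.
\end{proof}

\section{Unavoidability, the dense regime}\label{sec:dense}

\subsection{Optimal unavoidable hypergraphs}

We use different unavoidable $r$-graphs in different parts of the regime. While $e\le n^{r-\eps}$, they again come from Theorem~\ref{thm:embed}. The stars below branch at no more than four depths, unlike the ones proposed in \cite{BDST}.

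\begin{lem}\label{lem:top}
Let $r\ge5$ and $0<\beta\le1$. Put $\theta=\beta/(r-1)$, $\delta=\max\{\beta/r,\ \theta-1+\beta\}$ and $y=\theta-\delta$. Then the profile
\[
x_1=y,\qquad x_2=\dots=x_{r-2}=1-\beta/2,\qquad x_{r-1}=1-\theta,\qquad x_r=1-\delta
\]
is $\beta$-admissible.
\end{lem}

\begin{proof}
Note that $0\le y\le1-\beta$ and $2\theta\le\beta/2$. Let $D$ be a deficiency function on $E=[r]$ with $D(E)\le\beta$. For $w\in E$ define
\[
A_w=\{v\ne w:D(v)\le\delta,\ D(v|w)\le\theta\},\qquad B_w=\{v\ne w:D(v)\le\theta,\ D(v|w)\le\theta+y\}.
\]
Then $A_w\subseteq B_w$. Every $v\ne w$ outside $A_w$ has $D(v|w)>\delta$, and every $v\ne w$ outside $B_w$ has $D(v|w)>\theta$. Call $w$ \emph{good} if $A_w\ne\emptyset$ and $|B_w|\ge2$.

We seek an ordering $w,\dots,b,a$ with $a\in A_w$ and $b\in B_w$, such that $\{w\}$ is $\frac\beta2$-closed and $E\setminus\{a,b\}$ is $(\frac\beta2+\theta)$-closed. All increments are at most $\beta\le1-y$, and $\frac\beta2+\theta\le\delta+1-\frac\beta2$. So such an ordering satisfies \eqref{eq:adm}.

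\emph{There is a good element.} Suppose first that $D(v)\le\delta$ for all $v$. No set $\cl_\theta(\{v\})$ equals $E$, since $(r-1)\theta=\beta$. If all of them have size $r-1$, take one, say $E\setminus\{u\}$, and intersect it with $\cl_\theta(\{u\})$. In either case we find a $\theta$-closed set of size between $1$ and $r-2$, and each of its elements is good.

Suppose instead that $D(w)=\max_vD(v)>\delta$. Then $\sum_{v\ne w}D(v|w)<\beta-\delta\le(r-1)\delta$, so $A_w\ne\emptyset$. If $|B_w|=1$, there are $r-2$ elements $v\ne w$ outside $B_w$. If one of them has $D(v)>\theta$, then $D(w)>\theta$, and so $D(E)>(r-1)\theta$. If none does, then $D(E)>\delta+(r-2)(\theta+y)\ge(r-1)\theta$. Both are impossible, so $w$ is good.

\emph{There is a good element $w$ for which $\{w\}$ is $\frac\beta2$-closed.} By Lemma~\ref{lem:FF}, some singleton is $\frac\beta2$-closed. So we may assume that some element $z$ is not good. For every $v\ne z$ we then have
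\[
\sum_{u\ne v,z}D(u|z)\ge\min\{(r-2)\delta,(r-3)\theta\}\ge\beta/2.
\]
This implies both $D(\{v,z\})\le\beta/2$ and $D(v|E\setminus\{v\})\le\beta/2$. Hence every singleton is $\frac\beta2$-closed, and any good element will do.

\emph{Choosing $a$ and $b$.} If $|A_w|\ge3$, apply Lemma~\ref{lem:FF} between $E\setminus A_w$ and $E$, with $k=r-2$, $\mu=2$ and $t=\beta/2$. This gives the required pair $a,b\in A_w$. Otherwise choose distinct $a\in A_w$ and $b\in B_w$ with $A_w\subseteq\{a,b\}$. Then
\[
D(E)-D(E\setminus\{a,b\})\le\beta-(r-3)\delta\le3\theta\le\tfrac\beta2+\theta.\qedhere
\]
\end{proof}

When $e=n^{r-o(1)}$, a logarithmic factor can be gained. Its order was found in \cite[Appendix]{BDST} for $e\ll n^r$. The next lemma gives the sharp constant.

\begin{lem}\label{lem:books}
If $e=pn^r$, where $p=o(1)$ and $p=n^{-o(1)}$, then $\un_r(n,e)\ge(1-o(1))(r!\,e)^{1/r}\log n/\log(1/p)$.
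\end{lem}

\begin{proof}
Fix $0<\eps<\frac14$, and let $N=(r!\,e)^{1/r}$, $d=\lfloor(1-\eps)\log n/\log(1/p)\rfloor$ and $t=\lceil n^{\eps/2}\rceil$. Then $d\to\infty$ and $d=o(\log n)$. A \emph{book} consists of $d$ disjoint $(r-1)$-sets and $t$ further vertices, with each of the sets joined to each of the vertices. It suffices to find $\lfloor(1-4\eps)N/t\rfloor$ disjoint books in any host with at least $e$ edges.

At least $(1-\eps)e$ edges consist only of vertices of degree at least $\eps e/n$. So there are at least $(1-\eps)N$ such vertices. Let $X$ contain each vertex of the host independently with probability $\eps$. For a vertex of degree at least $\eps e/n$, the number of edges of its link inside $X$ has mean at least $\eps^rpn^{r-1}$ and variance $O(n^{2r-3})$. By Chebyshev's inequality, we can fix $X$ and a set $Y$ of at least $(1-3\eps)N$ vertices outside $X$ whose links each have at least $\eps^rpn^{r-1}/2$ edges inside $X$.

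We choose the books greedily, with their $(r-1)$-sets in $X$ and their other vertices in $Y$. At each step only $o(pn)$ vertices of $X$ have been used, and at least $\eps N$ vertices of $Y$ are unused. The link of each of the latter contains at least $(\eps^rpn^{r-1}/4)^d$ sequences of $d$ disjoint unused $(r-1)$-subsets of $X$. There are at most $n^{(r-1)d}$ such sequences in total. So one of them lies in at least $\eps N(\eps^rp/4)^d\ge n^{\eps-o(1)}\ge t$ of these links, which gives a new book.
\end{proof}

It remains to treat almost complete hosts. For $r=4$, it is remarked in \cite{BDST} that complete partite hypergraphs can be used as long as $n^{1+c}$ edges are missing. We use them in the same way, and reduce the rest of the range to the graph case.

\begin{lem}\label{lem:complete}
Let $N=\lfloor n/(2r)\rfloor$. If $n\log n\le m\le N^r/2$, then $\un_r\left(n,\binom nr-m\right)\gtrsim n^{r+1}\log n/m$.
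\end{lem}

\begin{proof}
Let $G$ be an $n$-vertex $r$-graph with at most $m$ missing edges.

Suppose first that $m\le n^{5/4}$. By Theorem~\ref{thm:BDS}, there is a graph $\Gamma$ on $n$ vertices with $|\Gamma|\gtrsim n^3\log n/m$ which is contained in every $n$-vertex graph with at most $\binom r2m+1$ missing edges. Let $H$ consist of all $r$-sets which contain an edge of $\Gamma$. Then $|H|\gtrsim|\Gamma|n^{r-2}$. The pairs which lie in no missing edge of $G$ contain a copy of $\Gamma$, and the same bijection embeds $H$ into $G$.

Now suppose that $m>n^{5/4}$. Let $t=\lceil n^{1-1/(5r)}\rceil$ and $\sigma=\lceil(\gamma n^r\log n/m)^{1/(r-1)}\rceil$, where $\gamma=\gamma(r)>0$ is small. Then $\sigma\le t$ and $\sigma\to\infty$. We claim that any $n/2$ vertices of $G$ span a complete $r$-partite $r$-graph with parts of sizes $\sigma,\dots,\sigma,t$.

Choose disjoint $N$-sets $V_1,\dots,V_r$ among these vertices. From each of $V_1,\dots,V_{r-1}$, sample $2\sigma$ vertices uniformly and independently. Consider the proportion of vertices in $V_r$ which form an edge with every transversal of the samples. By Jensen's inequality, applied once for each part, its expectation is at least
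\[
(1-m/N^r)^{(2\sigma)^{r-1}}\ge\exp\left(-2m(2\sigma)^{r-1}/N^r\right)\ge n^{-1/(6r)}.
\]
The probability that some sample has fewer than $\sigma$ distinct vertices is at most $r4^\sigma(2\sigma/N)^\sigma\le1/n$. Since $N(n^{-1/(6r)}-1/n)\ge t$, the claim follows.

We can therefore greedily find $\lfloor n/(2rt)\rfloor$ disjoint copies of this $r$-graph in $G$. Together they have $\gtrsim n\sigma^{r-1}\gtrsim n^{r+1}\log n/m$ edges.
\end{proof}

\subsection{Lower bounds}

By Lemma~\ref{lem:books}, there is $\xi=\xi(r)>0$ such that the lower bound in Theorem~\ref{thm:dense}(ii) holds for $n^{r-\xi}\le e\le\xi n^r$. The same lemma gives the lower bound in the asymptotic formula.

For $n^{r-1}\le e\le n^{r-\xi}$ we have $\log n/\log\left(\binom nr/e\right)\approx1$. If $r\ge5$, then Lemma~\ref{lem:top} and Theorem~\ref{thm:embed} give
\[
\un_r(n,e)\gtrsim n^{1-\delta}=\min\left\{e^{1/r},\ e^{\frac r{r-1}}/n^{r-1+\frac1{r-1}}\right\}.
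\]
For $r\le4$ this bound is known \cite{CE83,CE87,BDST}. The two terms are equal at $e=n^\tau$, so we obtain (i), and (ii) up to $e=n^{r-\xi}$.

Let $N$ be as in Lemma~\ref{lem:complete}. For $\xi n^r\le e\le\binom nr-N^r/2$, the bound in (ii) has order $n\log n$, and it follows because $\un_r(n,e)$ is non-decreasing in $e$. For $e=\binom nr-m$ with $n\log n\le m\le N^r/2$ we have $\log\left(\binom nr/e\right)\approx m/n^r$, so Lemma~\ref{lem:complete} completes (ii). The case $m=\lceil n\log n\rceil$ and monotonicity give (iii).

\subsection{Upper bounds}

These follow the argument given in \cite{BDST} for $r=4$. Let $H$ be $(n,e)$-unavoidable. A clique on $\min\{n,\lceil(r!\,e)^{1/r}\rceil+r\}$ vertices has at least $e$ edges, so $H$ has at most $(1+o(1))(r!\,e)^{1/r}$ vertices. Lemma~\ref{lem:count} now gives the upper bounds in (ii) and in the asymptotic formula. The upper bound in (iii) is trivial.

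For (i), let $C=C(r)$ be large. A union of as many disjoint cliques of order $\lceil C(e/n)^{1/(r-1)}\rceil$ as fit into $n$ vertices has at least $e$ edges. So each component of $H$ has $\lesssim(e/n)^{1/(r-1)}$ vertices. The $r$-graph of all $r$-sets meeting a fixed set of $\lceil Ce/n^{r-1}\rceil$ vertices also has at least $e$ edges. So $H$ has $\lesssim e/n^{r-1}$ components. Multiplying these two bounds and applying Lemma~\ref{lem:count} proves (i), and completes the proof of Theorem~\ref{thm:dense}.\qed

\section{Concluding remarks and open problems}\label{sec:conc}

Two parts of the problem of Chung and Erd\H{o}s remain open for large $r$. Write $e=n^{r-\beta}$.

The first part consists of the windows between consecutive values of $s$ in Theorem~\ref{thm:many}. For $s=o(r^{2/3})$, the window just below $\beta=s+1$ has length $O(s^3/r^2)$. Theorem~\ref{thm:second} closes the first of them. Its upper bound needed hosts beyond those of Lemma~\ref{lem:upper}, and it seems likely that later windows also need stars with more branching levels.

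The second part is the range in which $\beta$ is at least of order $r^{2/3}$, apart from the regimes covered by Theorem~\ref{thm:odd}. For $\beta\le r/(2\cdot10^4)$ we know the exponent of $\un_r(n,e)$ up to an additive error of $O(\beta/r^2+\beta^4/r^4)$. A natural first step would be to locate the point at which the simplest formula fails.

\begin{qn}
Let $m(r)$ be the least positive integer $m$ for which $\un_r(n,n^{r-m})\not\approx n^{(r-2m)/(r-m)}$. By Theorem~\ref{thm:many}, $m(r)=\Theta(r^{2/3})$. Does $m(r)/r^{2/3}$ converge, and if so, to what?
\end{qn}

Theorem~\ref{thm:embed} allows every deficiency function, while our upper bounds use only hosts built from linear codes. It would be interesting to know whether anything is lost between the two.

\begin{qn}
Is $\un_r(n,n^{r-\beta})\approx n^x$ for all $\beta\ge1$, where $x$ is the largest value of $x_r$ in a $\beta$-admissible profile?
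\end{qn}

Admissibility is a first-order statement about finitely many linear inequalities. A positive answer would therefore show that the exponent of $\un_r(n,e)$ is a computable piecewise linear function of $\beta$ for every $r$.

\end{document}
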